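\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\W}{\mathbf W}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\dil}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\title{Rough mean-field particle systems\\ Expansions to every order and the size of chaos}
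\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ particles driven by independent rough signals of arbitrary H\"older exponent, with a volatility that depends on their empirical measure. We prove that every smooth observable of the system expands, to every order and in every $L^q$, into degenerate $U$-statistics of the noises whose kernels do not depend on $n$.

It follows that the weak error has a complete asymptotic series in $1/n$, that $k$-particle correlations have the optimal size $n^{1-k}$, and that a Berry--Esseen bound holds. The results apply to fractional Brownian motion with any Hurst parameter $H>1/4$. An example shows that the exponential integrability asked of the noise cannot be weakened.

The proof rests on a deterministic estimate: a weighted rough particle system is smooth in its weights, with bounds that do not depend on the number of particles. No Markov property or ellipticity is used.
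\end{abstract}

\noindent{\bf Keywords:} Rough paths, McKean--Vlasov equations, Higher-order propagation of chaos

\smallskip
\noindent{\bf MSC2020:} Primary: 60L20, 60K35. Secondary: 60F05, 41A60.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the particle system
\begin{equation}\label{eq:particles}
dX^{i,n}_t=f\big(X^{i,n}_t,\mu^n_t\big)\,dW^i_t,\qquad X^{i,n}_0=\xi_i,\qquad \mu^n=\frac1n\sum_{j=1}^n\delta_{X^{j,n}},
\end{equation}
where the inputs $(\xi_i,W^i)$ are independent and identically distributed and the $W^i$ are rough paths. Its formal limit is the McKean--Vlasov equation
\begin{equation}\label{eq:MV}
d\bar X_t=f\big(\bar X_t,\mathcal L(\bar X_t)\big)\,dW_t,\qquad \bar X_0=\xi .
\end{equation}
We describe the passage from \eqref{eq:particles} to \eqref{eq:MV} to every order in $n$.

\subsection{A short review of corrections to the mean-field limit}

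For Brownian signals, the convergence of \eqref{eq:particles} is classical \cite{Szn91}, and much is known about the corrections. Chassagneux, Szpruch and Tse \cite{CST22} expanded the weak error in powers of $1/n$. Delarue and Tse \cite{DT21} obtained weak estimates that are uniform in time. Duerinckx \cite{Due21} proved that $k$-particle correlations are of size $n^{1-k}$ for Newtonian dynamics, and Brownian particles are treated in \cite{BD24,HR23}. Expansions for other Markovian models are found in \cite{DPR09,PP19}.

These works use an evolution equation for the law or for the empirical measure, such as a master equation or the BBGKY hierarchy. No closed equation of this kind is available for \eqref{eq:particles} when the signal has memory.

\subsection{Rough mean-field equations}

Cass and Lyons \cite{CL15} initiated the rough theory, with an interaction in the drift only. For additive noise, limit theorems were proved in \cite{CDFM20}. Bailleul, Catellier and Delarue \cite{BCD20,BCD21} allowed the volatility to depend on the measure, for signals of finite $p$-variation with $p<3$. They proved well-posedness and propagation of chaos, at a rate that deteriorates with the dimension. In the introduction of \cite{BCD21} they ask for refinements of this law of large numbers, and for results on dependent signals.

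Delarue and Salkeld \cite{DS21,DS22} began a programme for signals of arbitrary regularity, continued in \cite{Sal23}. They introduced Lions forests, Lions--Taylor expansions and random controlled rough paths, and left the analysis of \eqref{eq:particles} and \eqref{eq:MV} to later work. Recently, Ba\"eza and Catellier \cite{BC26} solved \eqref{eq:MV} in short time for Gaussian signals with $p<3$, by integration by parts. We know of no earlier result that gives even the weak rate $1/n$ when the signal is rough, is not a semimartingale, and has a volatility depending on the measure.

\subsection{From weighted particle systems to expansions}

Following Tanaka \cite{Tan84}, we view \eqref{eq:particles} as a mean-field equation over a finite probability space. We then let the probabilities $1/n$ vary. Resampling a noise, or changing $n$, amounts to moving a vector of weights within a simplex while the signals stay fixed. Differentiation in the weights goes back to von Mises and was developed in \cite{Got85,GNU17}.

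The difficulty is to bound these derivatives independently of the dimension of the simplex. The derivatives of one particle grow exponentially with the accumulated variation of its signal, so no time interval is short for all particles at once. Moreover, each derivative feeds back into the system through the empirical measure.

We treat the empirical measure and its derivatives as a single path in a Banach space, lifted jointly with a bounded number of signals at a time. Iterated integrals are multilinear, so they can be averaged over the particles. The differentiated system is homogeneous, so each particle can be rescaled separately. Two ideas are taken from \cite{BCD20}: the control of a particle must dominate its averaged cross integrals, and exponential factors must be averaged before the time step is chosen.

\subsection{Contributions of this paper}

The central result is Theorem \ref{thm:main}. Let $G_n$ be a smooth function of the first $r$ trajectories and of $\mu^n$, and let $\omega_i$ denote the noise of particle $i$. We construct kernels $g_{k,j}$, independent of $n$, such that for all $M$ and $q$
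\begin{equation}\label{eq:intro}
G_n=\sum_{k+2j\le M}\frac1{n^{k+j}}\sum_{r<i_1<\dots<i_k\le n}g_{k,j}(\omega_1,\dots,\omega_r;\omega_{i_1},\dots,\omega_{i_k})+O_{L^q}\big(n^{-(M+1)/2}\big).
\end{equation}
The H\"older exponent of the signals and the time horizon are arbitrary. Corollary \ref{cor:main} deduces the complete series for the weak error, the complete series for cumulants, and a Berry--Esseen bound.

The analytic input is Theorem \ref{thm:derivatives}, which bounds the derivatives in the weights. Theorem \ref{thm:limit} identifies the leading term of \eqref{eq:intro}, and gives a mean-field limit for signals that need not be independent.

We work with geometric rough paths and smooth bounded coefficients. The kernels are obtained as limits, and we do not express them through Lions forests. The solution of \eqref{eq:MV} is understood as the limit of \eqref{eq:particles}, which extends the classical solution continuously. We do not address uniqueness among the random controlled rough paths of \cite{DS22}.

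\subsection{Organisation}

Section \ref{sec:calculus} turns the measure argument into a Banach space variable and records two rough path estimates. Section \ref{sec:weighted} is deterministic and treats weighted systems. The expansions are stated and proved in Section \ref{sec:expansions}. Section \ref{sec:leading} deals with the leading term, with Gaussian signals and with the necessity of our hypothesis.

\subsection{Notations and notions from rough path theory}

Time runs over $[0,1]$, and $\cC:=C([0,1];\R^d)$. We fix $\alpha\in(0,1)$ and set $p:=1/\alpha$ and $\ell:=\lfloor p\rfloor$. We write $[n]:=\{1,\dots,n\}$.

\subsubsection*{Iterated integrals}

Products of Banach spaces carry the sum of the norms, and tensor products carry the projective norm. For a $C^1$ path or a rough path $z$, with iterated integrals $\mathbf z^k_{s,t}$, we put
\[
\|z\|_{s,t}:=\max_{1\le k\le\ell}\big(k!\,|\mathbf z^k_{s,t}|\big)^{1/k}.
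\]
Chen's relation gives $\|z\|_{s,t}\le\|z\|_{s,u}+\|z\|_{u,t}$. For a linear map $A$ we have $\|Az\|_{s,t}\le|A|\,\|z\|_{s,t}$.

The norm of the $k$-th level of $(z^1,\dots,z^r)$ is the sum of the norms of $r^k$ mixed iterated integrals, which we call \emph{words}. Separating the words that contain $y$ from the others gives
\begin{equation}\label{eq:aniso}
\|(z,Ay)\|_{s,t}\le\|z\|_{s,t}+|A|^{1/\ell}\,\|(z,y)\|_{s,t}\qquad\text{if }|A|\le1 .
\end{equation}

A \emph{control} is a continuous superadditive function $\varpi(s,t)\geq0$ that vanishes on the diagonal. A \emph{gauge} is a function $\sigma=\varpi^\alpha$, where $\varpi$ is a control and $\varpi(s,t)\ge c(t-s)$ for some $c>0$. The \emph{H\"older gauge} is $(t-s)^\alpha$. We write ``$\|z\|\le\sigma$ on $[u,v]$'' when the inequality holds on every subinterval.

An interval $[s,t]$ can be cut into at most $1+(\sigma(s,t)/\eps)^p$ pieces on which $\sigma\le\eps$. Hence, if $\|z\|\le C\sigma$ on every subinterval of $[s,t]$ on which $\sigma\le\eps$, then
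\begin{equation}\label{eq:subdiv}
\|z\|_{s,t}\le C\sigma(s,t)\big(1+(\sigma(s,t)/\eps)^p\big).
\end{equation}

\subsubsection*{Rough differential equations}

A \emph{geometric rough path} is a limit of lifts of $C^1$ paths in the $\alpha$-H\"older rough path metric. In finite dimension, an equation whose vector fields are bounded with bounded derivatives has a unique global solution. If the vector fields depend smoothly on a parameter, then so does the solution. The solution and its derivatives in the parameter are continuous in the rough path and the initial condition \cite[Chapters 10 and 11]{FV10}.

\subsubsection*{Smooth functions on convex sets}

A map $\beta$ on a convex subset of a Banach space is of class $C^\tau$ if it has continuous symmetric multilinear derivatives $D^j\beta$, $j\le\tau$, such that for $j<\tau$
\[
D^j\beta(z')-D^j\beta(z)=\int_0^1D^{j+1}\beta\big(z+\theta(z'-z)\big)[z'-z]\,d\theta .
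\]
Taylor's formula and the chain rule then hold within the set.

\section{Calculus over the Wasserstein space and rough estimates}\label{sec:calculus}

\subsection{Coefficients and observables}

The following assumption is in force throughout.

\begin{assumption}\label{ass:f}
The map $f:\R^d\times\mathcal P_2(\R^d)\to\mathrm{Lin}(\R^m,\R^d)$ is bounded. All its iterated derivatives in $x$, in $\mu$ (in the sense of Lions) and in the resulting free variables exist and are bounded and Lipschitz. In the notation of \cite{DS22}, $f\in C_b^{n,(n)}$ for every $n$.
\end{assumption}

\begin{lemma}\label{lem:linear}
For every integer $\tau$ there are a Banach space $E$ and maps $\phi:\R^d\to E$ and $F$, both of class $C^\tau$, such that
\[
f(x,\mu)=F\Big(x,\int\phi\,d\mu\Big)\qquad\text{for every finitely supported }\mu .
\]
Here $\phi(0)=0$, and the derivatives of $\phi$ of orders $1$ to $\tau$ are bounded by $1$. The map $F$ is defined on $\R^d\times\operatorname{conv}\phi(\R^d)$ and is bounded together with its derivatives.
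\end{lemma}

\begin{proof}
Let $\mathcal B$ be the space of functions $g\in C^{\tau+1}(\R^d)$ with $g(0)=0$, normed by $\max_{1\le j\le\tau+1}\|\nabla^jg\|_\infty$. Let $\phi(y)\in\mathcal B^*$ be evaluation at $y$, and let $E$ be the closed span of $\phi(\R^d)$. The claims on $\phi$ follow from Taylor's formula. A finitely supported probability measure $\mu$ is determined by $\int\phi\,d\mu$, so $F$ is well defined.

The function $f$ has linear functional derivatives $\delta^kf(x,\mu,y_1,\dots,y_k)$ of all orders. They can be normalised to vanish when some $y_l$ is zero, and they satisfy $\nabla_{y_1}\cdots\nabla_{y_k}\delta^kf=\partial_\mu^kf$; see \cite[Section 5.4]{CD18} and \cite[Section 2.1]{CST22}. Thus every derivative of $\delta^kf$ in $(x,y_1,\dots,y_k)$ that has order at least one in each $y_l$ is bounded. For $e_1,\dots,e_k$ in the span of $\phi(\R^d)$, pairing one variable at a time gives
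\[
\big|\langle e_1\otimes\dots\otimes e_k,\nabla_x^j\delta^kf(x,\mu,\cdot)\rangle\big|\le C\,|e_1|\cdots|e_k| .
\]
These multilinear forms extend to $E$ and are the derivatives of $F$.
\end{proof}

\begin{definition}\label{def:obs}
An \emph{observable of rank} $r\ge0$ is a real function $G(x^1,\dots,x^r,\mu)$ of $r$ paths in $\cC$ and of a finitely supported probability measure on $\cC$, with the following property. For every $\tau$,
\[
G(x^1,\dots,x^r,\mu)=\Psi\Big(x^1,\dots,x^r,\int\psi\,d\mu\Big),
\]
where $\psi$ maps $\cC$ into a Banach space, $\Psi$ is defined on $\cC^r\times\operatorname{conv}\psi(\cC)$, and both are of class $C^\tau$ with derivatives of polynomial growth.
\end{definition}

Examples are $x^1_t$ (coordinatewise) and $\int g(x_{t_1},\dots,x_{t_k})\,\mu(dx)$ with $g\in C_b^\infty$. By Lemma \ref{lem:linear}, so is $u(x^1_t,\mu_t)$ for any real $u$ that satisfies Assumption \ref{ass:f}.

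\subsection{Two estimates in Banach spaces}

The first lemma is Lyons' estimate for the integral of a one-form. We need it on convex sets and with a constant that is independent of the spaces, so we recall a proof. It uses polynomial one-forms as in \cite{LY15}.

\begin{lemma}\label{lem:integral}
Let $z$ be a $C^1$ path on $[u,v]$ with values in a convex set. On this set, let $\beta$ be a $C^\ell$ one-form whose derivatives of orders $0$ to $\ell$ are bounded by $A$. Let $\sigma$ be a gauge with $\|z\|\le\sigma\le1$ on $[u,v]$. Then $y=\int\beta(z)\,dz$ satisfies $\|y\|\le C_\alpha A\sigma$ on $[u,v]$, where $C_\alpha\ge1$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
By homogeneity we may take $A=1$. By Lyons' extension theorem \cite[Theorem 3.7]{LCL07}, $|\mathbf z^j_{s,t}|\le C\sigma(s,t)^j$ for all $j\le\ell^2$.

Let $P_s$ be the Taylor polynomial of $\beta$ at $z_s$, of degree $\ell-1$. Let $S^s_{r,t}$ be the signature of $\int P_s(z)\,dz$ over $[r,t]$, truncated at level $\ell$. We have
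\[
\int_r^tP_s(z)\,dz=\sum_{j<\ell}D^jP_s(z_r)\,\mathbf z^{j+1}_{r,t}.
\]
By Fubini's theorem, the $k$-th level of $S^s_{r,t}$ is therefore a finite sum of terms $D^{j_1}P_s(z_r)\otimes\dots\otimes D^{j_k}P_s(z_r)$ applied to permutations of $\mathbf z_{r,t}^{k+j_1+\dots+j_k}$. For $s\le r\le t$, Taylor's formula gives
\[
|D^jP_s(z_r)|\le C,\qquad |D^jP_s(z_r)-D^jP_r(z_r)|\le\sigma(s,t)^{\ell-j}.
\]
So the $k$-th level of $S^s_{r,t}$ is at most $C\sigma(s,t)^k$, and every level of $S^s_{r,t}-S^r_{r,t}$ is at most $C\sigma(s,t)^{\ell+1}$.

Put $\Xi_{s,t}:=S^s_{s,t}$. Since $\Xi_{s,t}=\Xi_{s,r}\otimes S^s_{r,t}$, we get $|\Xi_{s,t}-\Xi_{s,r}\otimes\Xi_{r,t}|\le C\sigma(s,t)^{\ell+1}$, and $(\ell+1)\alpha>1$. By the theorem on almost multiplicative functionals \cite[Theorem 4.3]{LCL07}, the products of $\Xi$ along partitions converge to a limit within $C\sigma^{\ell+1}$ of $\Xi$. This limit is the signature of $y$, because that signature differs from $\Xi_{s,t}$ by $O((t-s)^2)$.
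\end{proof}

The second lemma is an a priori bound in the spirit of Davie \cite{Dav08}. Its point is that the constant does not depend on $\Gamma$.

\begin{lemma}\label{lem:rde}
Let $\zeta,w,e,y$ be $C^1$ paths on $[u,v]$ with $dy=V(y,e)\,dw$. Suppose that $(y,e)$ stays in a convex set on which $V$ is $C^\ell$, with derivatives of orders $0$ to $\ell$ bounded by $A$. There is $C_0=C_0(\alpha,A)\ge1$ with the following property. If $\Gamma\ge1$, if $\|(\zeta,w,e/\Gamma)\|\le\sigma$ on $[u,v]$ for a gauge $\sigma$, and if $C_0\Gamma\sigma(u,v)\le1$, then
\[
\|(\zeta,w,e/\Gamma,y)\|\le C_0\sigma\qquad\text{on }[u,v].
\]
\end{lemma}

\begin{proof}
Put $z:=(\zeta,w,e/\Gamma)$, $C':=4C_\alpha(1+A)$, $B:=(C')^\ell$ and $C_0:=4B$. Consider the statement
\[
\|(z,y/B)\|_{s,t}\le2\sigma(s,t)\qquad\text{whenever }t-s\le h .
\]
It holds for small $h$, because the paths are $C^1$ and $\alpha<1$. If it holds for $h$, then subadditivity gives the bound $4\sigma$ on intervals of length at most $2h$.

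On such an interval, apply Lemma \ref{lem:integral} to the path $(\zeta',w',e',y'):=(z,y/B)/\eps$, where $\eps:=4\sigma(u,v)$. The path $(z,y)/\eps$ is the integral of the one-form
\[
\big(d\zeta',\,dw',\,de',\,V(B\eps y',\Gamma\eps e')\,dw'\big).
\]
Its derivatives are bounded by $1+A$, since $B\eps\le1$ and $\Gamma\eps\le1$. Hence $\|(z,y)\|\le C'\sigma$ on intervals of length at most $2h$. By \eqref{eq:aniso}, the statement holds for $2h$. Iterating proves the lemma.
\end{proof}

\section{Weighted particle systems}\label{sec:weighted}

\subsection{Smoothness in the weights}

\begin{definition}
A \emph{population} consists of a finite set $I$, points $\xi_i\in\R^d$, a geometric rough path over $(\R^m)^I$ with components $w^i$, and controls $\varpi_i$ with $\varpi_i(s,t)\ge t-s$, for $i\in I$. We put $\sigma_i:=\varpi_i^\alpha$. We let $N_i$ be the least number of intervals in a partition of $[0,1]$ on each of which $\varpi_i\le1$.
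\end{definition}

Let $\Delta_I$ be the simplex of probability vectors on $I$. For $a\in\Delta_I$, let $X(a)$ solve
\begin{equation}\label{eq:weighted}
dX^i_t=f\Big(X^i_t,\sum_{j\in I}a_j\delta_{X^j_t}\Big)\,dw^i_t,\qquad X^i_0=\xi_i,\qquad i\in I .
\end{equation}
By Lemma \ref{lem:linear}, this is a finite-dimensional equation with smooth vector fields, and $X(a)$ is smooth on $\Delta_I$. A particle of weight zero has no influence on the others. A \emph{direction} is a vector $b\in\R^I$ with $\sum_ib_i=0$ and $\sum_i|b_i|\le2$. We write $|b|$ for the measure $(|b_i|)_{i\in I}$.

For a tuple $\bi=(i_1,\dots,i_r)$ and a measure $\lambda$ on $I$, put $w^\bi:=(w^{i_1},\dots,w^{i_r})$ and $\lambda_\bi:=\lambda_{i_1}\cdots\lambda_{i_r}$. For a gauge $\sigma$ and a non-empty set $J\subset I$, put
\[
K_\sigma(J):=1+\max_{\bi\in J^\ell}\ \sup_{s<t}\frac{\|w^\bi\|_{s,t}}{\sigma(s,t)} .
\]
A tuple used as an argument stands for the set of its entries. We omit $\sigma$ when it is the H\"older gauge. With $Q_0:=2\ell(p+1)$, we define
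\begin{align*}
Z_\gamma(\lambda)&:=\sum_{\bj\in I^{\ell+1}}\lambda_\bj\Big(K(\bj)+|\xi_{j_1}|+e^{N_{j_1}}\Big)^\gamma,\\
\Theta(\lambda)&:=\max_{i\in I}\sum_{\bj\in I^\ell}\lambda_\bj\,K_{\sigma_i}\big(\{i\}\cup\bj\big)^{Q_0}.
\end{align*}
Both are increasing in $\lambda$, and $Z_\gamma$ is increasing in $\gamma$.

\begin{theorem}\label{thm:derivatives}
Let $k\ge1$ and $\Lambda\ge1$. There is $\gamma=\gamma(\alpha,f,k,\Lambda)$ such that the following holds for every population, every $a\in\Delta_I$ and every $i\in I$.
\begin{enumerate}
\item The supremum norm and the $\alpha$-H\"older norm of $X^i(a)$ are at most $C(\alpha,f)\,Z_\gamma(a+\delta_i)$.
\item If $\Theta(a)\le\Lambda$ and $Z_\gamma(a)\le\Lambda'$, then for all directions $b^1,\dots,b^k$,
\[
\big\|D^kX^i(a)[b^1,\dots,b^k]\big\|_\infty\le C\,Z_\gamma\Big(a+\delta_i+\sum_l|b^l|\Big)^{3k},
\]
where $C$ depends only on $\alpha,f,k,\Lambda,\Lambda'$.
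\end{enumerate}
\end{theorem}

We postpone the proof to Section \ref{subsec:proofder}.

\begin{remark}
The constants do not depend on $I$. The hypotheses in (2) involve only the weights $a$. The particles charged by the directions, which may be very irregular, enter the bound only polynomially.
\end{remark}

\subsection{The differentiated system}\label{subsec:diff}

In this subsection and the next, the $w^i$ are $C^1$ and $a$ has positive entries. We fix $k\ge0$ and take $E,\phi,F$ from Lemma \ref{lem:linear} with $\tau=k+\ell+2$. We also fix vectors $b^1,\dots,b^k$ with zero sum and $\lambda\in\Delta_I$ such that
\begin{equation}\label{eq:dom}
a+\sum_l|b^l|\le2\lambda .
\end{equation}

For $S\subset[k]$, let $\partial_S$ be the mixed derivative in $(\theta_l)_{l\in S}$, at $\theta=0$, along $a+\sum_l\theta_lb^l$. Put
\[
Y^j_S:=\partial_SX^j,\qquad\Phi^j_S:=\partial_S\big[\phi(X^j)\big],\qquad U_S:=\partial_S\Big[\sum_ja_j\phi(X^j)\Big].
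\]
We write $Y^j,\Phi^j,U$ for these families, the components $S=\emptyset$ included. Let $\pi$ run over the partitions of $S$. The chain rule gives
\begin{align}
dY^j_S&=\sum_\pi D^{|\pi|}F\big(Y^j_\emptyset,U_\emptyset\big)\big[(Y^j_B,U_B)_{B\in\pi}\big]\,dw^j,\label{eq:Y}\\
\Phi^j_S&=\sum_\pi D^{|\pi|}\phi\big(Y^j_\emptyset\big)\big[(Y^j_B)_{B\in\pi}\big],\label{eq:Phi}\\
U_S&=\sum_j\Big(a_j\Phi^j_S+\sum_{l\in S}b^l_j\,\Phi^j_{S\setminus\{l\}}\Big).\label{eq:U}
\end{align}
Moreover, $Y^j_S$ vanishes at time $0$ for $S\ne\emptyset$.

For $R\ge1$, let $\dil_R$ multiply the component $S$ of a family by $R^{-|S|}$. Replacing every $b^l$ by $b^l/R$ preserves \eqref{eq:dom} and applies $\dil_R$ to $Y^j$, $\Phi^j$ and $U$. We measure a family by
\[
\rho(Y):=\max_{S\ne\emptyset}|Y_S|^{1/|S|},
\]
with $\rho:=0$ if $k=0$. This function is subadditive, and $\rho(\dil_RY)=\rho(Y)/R$.

\begin{lemma}\label{lem:homog}
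Let $R\ge1$, and suppose that $\rho(Y^j)\le R$ and $\rho(U)\le R$ on some interval. On that interval, $y:=(\dil_RY^j,\dil_R\Phi^j)$ solves $dy=V(y,\dil_RU)\,dw^j$. The map $V$ depends only on $F$, $\phi$ and $k$. It is bounded, with its first $\ell$ derivatives, on a fixed convex set that contains the range of $(y,\dil_RU)$.
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{eq:Y} and \eqref{eq:Phi} are homogeneous of degree $|S|$, so the rescaled families satisfy the same relations. Differentiating \eqref{eq:Phi} in time gives an equation for $\Phi^j$ in which only derivatives of $\phi$ of positive order appear. The convex set is defined by $U_\emptyset\in\operatorname{conv}\phi(\R^d)$ and $|Y_S|,|U_S|\le1$ for $S\ne\emptyset$.
\end{proof}

\subsection{An a priori estimate}

Put $Q:=2\ell(k+p+1)$. For a gauge $\sigma$, let
\[
\kappa_\sigma(J):=\Big(\sum_{\bj\in I^\ell}\lambda_\bj\,K_\sigma(J\cup\bj)^Q\Big)^{1/Q}.
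\]
This is increasing in $J$ and at least $K_\sigma(J)$. For $\bj\in I^{2\ell}$, the number $K_\sigma(J\cup\bj)$ is the maximum of $K_\sigma(J\cup\bj')$ over the subtuples $\bj'$ of $\bj$ of length $\ell$. Therefore
\begin{equation}\label{eq:closure}
\sum_{\bj\in I^\ell}\lambda_\bj\,\kappa_\sigma(J\cup\bj)^Q\le\binom{2\ell}{\ell}\,\kappa_\sigma(J)^Q .
\end{equation}
This inequality allows us to close an estimate on tuples of fixed length.

\begin{proposition}\label{prop:apriori}
Suppose that $\rho(U)\le1$ and $\rho(Y^j)\le R_j$ on $[0,t_*]$, where $R_j\ge1$ and $\sum_j\lambda_jR_j^Q\le2^Q$. There is $C=C(\alpha,f,k)$ such that, for every gauge $\sigma$ and every $j\in I$,
\[
\big\|(w^j,\dil_{R_j}Y^j,U)\big\|\le C\,\kappa_\sigma(j)\,\sigma\,\big(1+(\kappa_\sigma(j)\sigma)^p\big)\qquad\text{on }[0,t_*].
\]
\end{proposition}

\begin{proof}
We write $\kappa$ for $\kappa_\sigma$. All intervals lie in $[0,t_*]$. For constants $\Gamma\ge1$ and $\eps>0$ chosen below, consider the following statement:
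\begin{equation}\label{eq:boot}
\|(w^\bi,U/\Gamma)\|_{s,t}\le2\kappa(\bi)\sigma(s,t)\quad\text{for all }\bi\in I^\ell,\text{ whenever }t-s\le h\text{ and }\kappa(\bi)\sigma(s,t)\le\eps .
\end{equation}
It holds for small $h$, because there are finitely many paths and they are $C^1$. We assume it for $h$ and prove it for $2h$. By subadditivity, it already holds for $2h$ with $4$ in place of $2$.

\emph{Step 1: solving for $\ell$ further particles.} Let $\bi,\bj\in I^\ell$ and put $\tilde\sigma:=\kappa(\bi\cup\bj)\sigma$. A word of length at most $\ell$ in $(w^\bi,w^\bj,U/\Gamma)$ is a word in $(w^{\bi'},U/\Gamma)$, for some $\ell$-tuple $\bi'$ with entries in $\bi\cup\bj$. Hence, with $C_1:=4(2\ell+1)$,
\[
\|(w^\bi,w^\bj,U/\Gamma)\|\le C_1\tilde\sigma
\]
on intervals of length at most $2h$ on which $\tilde\sigma\le\eps$.

Let $y^\bj$ collect the paths $(\dil_{R_j}Y^j,\dil_{R_j}\Phi^j)$ over the $\ell$ entries $j$ of $\bj$. By Lemma \ref{lem:homog}, and since $|\dil_{R_j}|\le1$, it solves an equation of the form treated in Lemma \ref{lem:rde}, with $e=U$, $w=w^\bj$ and $A=A(\alpha,f,k)$. We choose $\eps:=1/(C_0C_1\Gamma)$. Lemma \ref{lem:rde} then gives, on the same intervals,
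\begin{equation}\label{eq:step1}
\|(w^\bi,w^\bj,U/\Gamma,y^\bj)\|\le C_0C_1\tilde\sigma .
\end{equation}

\emph{Step 2: averaging.} Fix $[s,t]$ with $t-s\le2h$ and $\kappa(\bi)\sigma(s,t)\le\eps$. Put $x_\bj:=\kappa(\bi\cup\bj)/\kappa(\bi)\ge1$, so that $\tilde\sigma(s,t)\le x_\bj\eps$. By \eqref{eq:step1} and \eqref{eq:subdiv},
\[
\|(w^\bi,y^\bj)\|_{s,t}\le2C_0C_1\,x_\bj^{p+1}\,\kappa(\bi)\sigma(s,t).
\]
By \eqref{eq:U} and \eqref{eq:dom}, there are linear maps $A_j$ with $|A_j|\le CR_j^k$ such that
\[
(w^\bi,U)=\sum_j\lambda_j\big(w^\bi,A_j\dil_{R_j}\Phi^j\big).
\]
Iterated integrals are multilinear. So, for $k'\le\ell$, the norm of the $k'$-th level of $(w^\bi,U)$ over $[s,t]$ is at most
\[
\frac1{k'!}\sum_{\bj\in I^\ell}\lambda_\bj\Big(C\max_{j\in\bj}R_j^k\;\|(w^\bi,y^\bj)\|_{s,t}\Big)^{k'}.
\]
We have $\sum_\bj\lambda_\bj\max_{j\in\bj}R_j^Q\le\ell\,2^Q$, and $\sum_\bj\lambda_\bj x_\bj^Q\le\binom{2\ell}\ell$ by \eqref{eq:closure}. Since $Q\ge2\ell\max(k,p+1)$, the Cauchy--Schwarz inequality yields
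\[
\|(w^\bi,U)\|_{s,t}\le C_2\,\kappa(\bi)\sigma(s,t).
\]
The constant $C_2\ge1$ depends only on $\alpha,f,k$. In particular, it does not depend on $\Gamma$, $\eps$ or $h$.

\emph{Step 3: conclusion.} Choose $\Gamma:=C_2^\ell$. Since $\|w^\bi\|\le\kappa(\bi)\sigma$, inequality \eqref{eq:aniso} gives \eqref{eq:boot} for $2h$. By iteration, \eqref{eq:boot} and \eqref{eq:step1} hold with no restriction on the length of the interval. It remains to take $\bi=\bj=(j,\dots,j)$ in \eqref{eq:step1} and to apply \eqref{eq:subdiv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:derivatives}}\label{subsec:proofder}

\begin{proof}
Keep the controls $\varpi_i$ fixed. Then $X^i(a)$, its derivatives, $\Theta$ and $Z_\gamma$ are continuous in $a$ and in the rough path. After doubling $\Lambda$ and $\Lambda'$, we may therefore assume that the $w^i$ are $C^1$ and that $a$ has positive entries.

When $k=0$, the hypotheses of Proposition \ref{prop:apriori} hold with $\lambda=a$ and $R_j=1$, and $Q=Q_0$. With the H\"older gauge, this proves (1) for any $\gamma\ge Q_0$. With the gauge $\sigma_j$, and since $\Theta(a)\le\Lambda$, it gives
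\begin{equation}\label{eq:base}
\|(w^j,U_\emptyset)\|_{s,t}\le C_\Lambda\,\sigma_j(s,t)\qquad\text{whenever }\sigma_j(s,t)\le1 .
\end{equation}

We turn to (2). In Steps 1 and 2 we work in the setting of Section \ref{subsec:diff}, and $\kappa$ refers to the H\"older gauge. Put
\[
\rho_j(t):=\sup_{s\le t}\rho\big(Y^j(s)\big),\qquad
\cR(t):=1+\sup_{s\le t}\rho\big(U(s)\big)+\Big(\sum_j\lambda_j\,\rho_j(t)^Q\Big)^{1/Q}.
\]

\emph{Step 1: one particle in a given environment.} Fix $t_*$. For the duration of this step, divide the $b^l$ by $\cR(t_*)$. Proposition \ref{prop:apriori} then applies with $R_j:=1+\rho_j(t_*)$, and gives
\begin{equation}\label{eq:holder}
\|(w^j,\dil_{R_j}Y^j,U)\|_{s,t}\le B_j(t-s)^\alpha\quad\text{on }[0,t_*],\qquad B_j:=C\kappa(j)^{p+1}\ge1 .
\end{equation}
Let $R\ge B_j^\ell$. The map $\dil_R$ fixes $U_\emptyset$ and has norm at most $1/R$ on the other components. By \eqref{eq:aniso}, \eqref{eq:base} and \eqref{eq:holder},
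\[
\|(w^j,\dil_RU)\|_{s,t}\le(C_\Lambda+1)\,\sigma_j(s,t)\qquad\text{whenever }\sigma_j(s,t)\le1 .
\]

Let $C_0$ be the constant of Lemma \ref{lem:rde} for the map $V$ of Lemma \ref{lem:homog}, and put $\eps_1:=2^{-k}/(C_0(C_\Lambda+1))$. Let $[u,v]\subset[0,t_*]$ satisfy $\sigma_j(u,v)\le\eps_1$, and take $R:=\max(\rho_j(v),B_j^\ell)$. Lemmas \ref{lem:homog} and \ref{lem:rde}, with $e=\dil_RU$ and $\Gamma=1$, show that
\[
\big|\dil_R\big(Y^j(t)-Y^j(u)\big)\big|\le2^{-k}\qquad\text{for }t\in[u,v].
\]
Hence $\rho_j(v)\le\rho_j(u)+R/2$, and so $\rho_j(v)\le\max(2\rho_j(u),B_j^\ell)$.

We have $\rho_j(0)=0$, and $[0,t_*]$ is a union of at most $(1+\eps_1^{-p})N_j$ such intervals. With $c:=1+\eps_1^{-p}$, it follows that
\begin{equation}\label{eq:oneparticle}
R_j\le CP_j,\qquad P_j:=\kappa(j)^{\ell(p+1)}e^{cN_j}.
\end{equation}
The constant $c$ depends only on $\alpha,f,k,\Lambda$. We now fix
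\[
\gamma:=2Q\max\big((\ell+1)(p+1),\,c\big).
\]

\emph{Step 2: the environment.} We return to the original vectors $b^l$, and suppose that $Z_\gamma(\lambda)\le\Lambda'+1$. By \eqref{eq:holder} and \eqref{eq:oneparticle}, for $s\le t\le t_*$ and every $j$,
\begin{align*}
\rho\big(Y^j(t)-Y^j(s)\big)&\le C\,\cR(t_*)\,P_jB_j\,(t-s)^{\alpha/k},\\
\rho\big(U(t)-U(s)\big)&\le\cR(t_*)\,B_j\,(t-s)^{\alpha/k}.
\end{align*}
By the inequalities of Cauchy--Schwarz and Jensen, and the choice of $\gamma$, we have $\sum_j\lambda_j(P_jB_j)^Q\le CZ_\gamma(\lambda)$. Therefore
\[
\cR(t_*)\le\cR(s)+C_3\,\cR(t_*)\,(t_*-s)^{\alpha/k}\qquad\text{for all }0\le s\le t_*\le1,
\]
where $C_3$ depends only on $\alpha,f,k,\Lambda,\Lambda'$. So $\cR$ at most doubles over any interval of length $(2C_3)^{-k/\alpha}$.

At time $0$, the only non-zero $U_S$ with $S\neq\emptyset$ are $U_{\{l\}}=\sum_jb^l_j\phi(\xi_j)$. Thus $\cR(0)\le1+2\sum_j\lambda_j|\xi_j|\le C$, and we conclude that $\cR(1)\le C$. Using \eqref{eq:oneparticle} with $t_*=1$, we obtain
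\begin{equation}\label{eq:small}
\big\|D^kX^i(a)[b^1,\dots,b^k]\big\|_\infty\le\big(\cR(1)R_i\big)^k\le CP_i^k\le C\,Z_\gamma(\lambda+\delta_i)^{2k}.
\end{equation}

\emph{Step 3: general directions.} Let $b^1,\dots,b^k$ be directions, and put $\nu:=a+\sum_l|b^l|$. Let $\bar b\in\Delta_I$ be the sum of $\frac1{2k}\sum_l|b^l|$ and a non-negative multiple of $a$, so that $\bar b\le\nu$. Put
\[
\eta:=\frac1{2Z_\gamma(a+\bar b)}\le\frac12,\qquad\lambda:=(1-\eta)a+\eta\bar b\le\nu .
\]
Expanding the product $\lambda_\bj$ gives $Z_\gamma(\lambda)\le Z_\gamma(a)+\eta Z_\gamma(a+\bar b)\le\Lambda'+1$. The vectors $\eta b^l/k$ satisfy \eqref{eq:dom}, so \eqref{eq:small} applies to them. Since $1/\eta\le CZ_\gamma(\nu)$, multilinearity gives (2).
\end{proof}

\section{Expansions in the number of particles}\label{sec:expansions}

\subsection{Definition of a rough noise}

The system \eqref{eq:particles} requires cross integrals between the signals. As in the strong rough set-ups of \cite{BCD21}, we ask that they be measurable functions of the individual noises.

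\begin{definition}\label{def:noise}
A \emph{rough noise} is a probability space $(\Omega,\bP)$ with a random vector $\xi:\Omega\to\R^d$ and, for each $n$, a measurable map $\W^{[n]}$ from $\Omega^n$ to the geometric rough paths over $(\R^m)^n$. We require that, for distinct $i_1,\dots,i_r$, the projection of $\W^{[n]}(\omega_1,\dots,\omega_n)$ on the components $i_1,\dots,i_r$ be almost surely equal to $\W^{[r]}(\omega_{i_1},\dots,\omega_{i_r})$.
\end{definition}

From now on the $\omega_i$ are independent with law $\bP$. The system \eqref{eq:particles} is driven by $\W^{[n]}$, with $\xi_i=\xi(\omega_i)$. We write $\|\cdot\|_q$ for the $L^q$ norm, and $\omega_A$ for $(\omega_i)_{i\in A}$.

\begin{assumption}\label{ass:noise}
There is a measurable family of controls $(\varpi_\omega)_{\omega\in\Omega}$ with $\varpi_\omega(s,t)\ge t-s$ and with the following property. For the population indexed by $[\ell+1]$, with controls $\varpi_i:=\varpi_{\omega_i}$, and for every $q<\infty$,
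\begin{equation}\label{eq:ass}
\E\Big[|\xi_1|^q+K([\ell+1])^q+e^{qN_1}\Big]<\infty,\qquad
\operatorname{ess\,sup}\ \E\Big[K_{\sigma_1}([\ell+1])^q\Bigm|\omega_1\Big]<\infty .
\end{equation}
\end{assumption}

This plays the role of the tail condition on the accumulated local variation in \cite{BCD20}. For any $\alpha$, it holds with $\varpi=t-s$ when $K([\ell+1])$ is bounded and $\xi$ has all moments. Gaussian signals are treated in Proposition \ref{prop:gauss}.

\subsection{The expansion and its consequences}\label{subsec:statements}

For an observable $G$ of rank $r$ and $n\ge\max(r,1)$, put $G_n:=G(X^{1,n},\dots,X^{r,n},\mu^n)$. A \emph{degenerate kernel of order} $k$ is a function on $\Omega^r\times\Omega^k$ that is symmetric in its last $k$ variables and has zero mean in each of them.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:f} and \ref{ass:noise} hold, and let $G$ be an observable of rank $r$. For all $k,j\ge0$ there is a degenerate kernel $g_{k,j}$ of order $k$, with finite moments of all orders, such that for all $M\ge0$, $q<\infty$ and $n$,
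\begin{equation}\label{eq:main}
\bigg\|\,G_n-\sum_{k+2j\le M}\frac1{n^{k+j}}\sum_{\substack{A\subset[n]\setminus[r]\\|A|=k}}g_{k,j}\big(\omega_{[r]};\omega_A\big)\bigg\|_q\le C\,n^{-(M+1)/2}.
\end{equation}
The constant $C$ and the $L^q$ norms of the kernels in \eqref{eq:main} are bounded in terms of $\alpha,f,M,q$, the growth bounds in Definition \ref{def:obs} and the bounds in \eqref{eq:ass}.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same assumptions, the following statements hold for every $M\geq0$.
\begin{enumerate}
\item \emph{(Weak error.)} We have $\displaystyle\E[G_n]=\sum_{j=0}^M\frac{\E[g_{0,j}]}{n^j}+O(n^{-M-1})$.
\item \emph{(Size of chaos.)} Let $G^1_n,\dots,G^k_n$ be observables evaluated at $\mu^n$ and at fixed, pairwise disjoint, possibly empty sets of particles. There are constants $c_j$ such that their joint cumulant satisfies
\[
\operatorname{cum}\big(G^1_n,\dots,G^k_n\big)=\sum_{j=0}^M\frac{c_j}{n^{k-1+j}}+O(n^{-k-M}).
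\]
\item \emph{(Berry--Esseen bound.)} Suppose that $r=0$ and $v:=\|g_{1,0}\|_2>0$. If $\mathcal N$ is a standard Gaussian variable, then
\[
\sup_{x\in\R}\Big|\bP\big(\sqrt n\,(G_n-g_{0,0})\le vx\big)-\bP(\mathcal N\le x)\Big|\le C\,n^{-1/2}.
\]
\end{enumerate}
\end{corollary}

The proofs are given in Section \ref{subsec:proofs}.

\begin{remark}
For $G^l_n=g_l(X^{l,n})$, the cumulant in (2) is the $k$-particle correlation function tested against $g_1\otimes\dots\otimes g_k$. The exponent $1-k$ in (2) cannot be improved, since empirical averages of independent variables attain it. By (1), Richardson extrapolation over $M+1$ system sizes reduces the bias to $O(n^{-M-1})$, as in the Brownian case \cite{CST22}.
\end{remark}

\subsection{Derivative bounds with high probability}

A finite set $I\supset[r]$ and independent noises $(\omega_i)_{i\in I}$ define a random population. For $a\in\Delta_I$ we write
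\[
G(a):=G\Big(X^1(a),\dots,X^r(a),\sum_ja_j\delta_{X^j(a)}\Big).
\]

\begin{lemma}\label{lem:good}
Fix $G$ and $k\geq1$. For non-negative measures $\lambda$ on $I$, there are events $\cG(\lambda)$, decreasing in $\lambda$, and random variables $\cZ(\lambda)$, increasing in $\lambda$, with the following properties. All constants are independent of $I$.
\begin{enumerate}
\item The norm $\|\cZ(\lambda)\|_q$ is bounded in terms of $q$ and the mass of $\lambda$.
\item We always have $|G(a)|\le\cZ(a)$. On $\cG(\lambda)$, for all $a\in\Delta_I$ with $a\le\lambda$, all $j\le k$ and all directions $b^l$,
\[
\big|D^jG(a)[b^1,\dots,b^j]\big|\le\cZ\Big(a+\sum_l|b^l|\Big).
\]
\item If $\lambda$ has mass at most $3$, then $\bP(\cG(\lambda)^c)\le C_M\,|I|\,(\max_i\lambda_i)^M$ for every $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the essential supremum in \eqref{eq:ass} for $q=Q_0$, and put $\Lambda:=3^\ell\Lambda_0+1$. Let $\gamma$ be the largest of the exponents given by Theorem \ref{thm:derivatives} for this $\Lambda$ and the orders $1,\dots,k$. Put
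\[
\Lambda':=3^{\ell+1}\,\E\big[\big(K([\ell+1])+|\xi_1|+e^{N_1}\big)^\gamma\big]+1,\qquad
\cG(\lambda):=\big\{\Theta(\lambda)\le\Lambda,\ Z_\gamma(\lambda)\le\Lambda'\big\}.
\]
With $\tilde\lambda:=\lambda+\sum_{i\le r}\delta_i$, put
\[
\cZ(\lambda):=C\Big(1+\sum_i\tilde\lambda_i\,Z_\gamma(\tilde\lambda+\delta_i)^C\Big)^C .
\]
For large $C$, (2) follows from Theorem \ref{thm:derivatives} and the chain rule. Since $K$ is increasing, the summands of $Z_\gamma$ have uniformly bounded moments, including those whose tuples have repeated entries. So (1) follows from Minkowski's inequality.

For (3), write $Z_\gamma(\lambda)=\sum_\bj\lambda_\bj H_\bj$. Its mean is at most $\Lambda'-1$. Expand the $2M$-th moment of $\sum_\bj\lambda_\bj(H_\bj-\E H_\bj)$ as a sum over $2M$ tuples. A term vanishes unless each tuple shares an entry with another one. In that case the graph that joins intersecting tuples has a spanning forest with at least $M$ edges. Each edge forces an entry of one tuple to equal an entry of its parent. Summing from the leaves, each edge therefore contributes a factor $\max_i\lambda_i$. So the moment is at most $C_M(\max_i\lambda_i)^M$, and Markov's inequality bounds $\bP(Z_\gamma(\lambda)>\Lambda')$.

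The same argument applies to the $i$-th sum in $\Theta(\lambda)$, conditionally on $\omega_i$ and ignoring entries equal to $i$. Its conditional mean is at most $\Lambda-1$, and the conditional moments of its summands are bounded by \eqref{eq:ass}. A union bound over $i$ concludes the proof.
\end{proof}

Let $\E_i$ denote integration in $\omega_i$, and put $\nabla_A:=\prod_{i\in A}(1-\E_i)$. These are the Glauber derivatives that Duerinckx \cite{Due21} used to estimate correlations.

\begin{lemma}\label{lem:glauber}
For all $k\ge0$ and $q<\infty$, and all $A\subset[n]\setminus[r]$ with $|A|=k$, we have $\|\nabla_AG_n\|_q\le Cn^{-k}$.
\end{lemma}

\begin{proof}
Add to $[n]$ a new particle $i'$ for each $i\in A$. For $\theta\in[0,1]^A$, put
\[
a_\theta:=\frac1n\sum_{i\le n}\delta_i+\frac1n\sum_{i\in A}\theta_i(\delta_{i'}-\delta_i).
\]
Then $\nabla_AG_n$ is the conditional expectation, given $\omega_{[n]}$, of
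\[
\sum_{\theta\in\{0,1\}^A}(-1)^{\sum_i\theta_i}\,G(a_\theta)=\frac{(-1)^k}{n^k}\int_{[0,1]^A}D^kG(a_\theta)\big[(\delta_{i'}-\delta_i)_{i\in A}\big]\,d\theta .
\]
Let $\lambda$ give weight $1/n$ to every particle. On $\cG(\lambda)$ we bound the right-hand side by Lemma \ref{lem:good}(2). Off $\cG(\lambda)$ we bound the left-hand side by $2^k\cZ(\lambda)$, and we use H\"older's inequality with Lemma \ref{lem:good}(1) and (3).
\end{proof}

\subsection{Comparing systems of different sizes}

Lemma \ref{lem:glauber} concerns a single value of $n$. To obtain kernels that do not depend on $n$, we realise all the sizes in a dyadic range as samples from one larger population. The next lemma joins these ranges together.

\begin{lemma}\label{lem:interp}
Let $(u_n)$ be a bounded sequence in a Banach space and let $M$ be odd. Suppose that, for each sufficiently large power of two $n_*$, there is a polynomial $P_{n_*}$ of degree less than $M$ such that
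\[
|u_n-P_{n_*}(1/n)|\le Cn_*^{-M/2}\qquad\text{for }n_*\le n\le4n_* .
\]
Then there are vectors $c_j$ such that $u_n=\sum_{j<M/2}c_jn^{-j}+O(n^{-M/2})$. The $c_j$ and the implicit constant are bounded in terms of the constants in the hypotheses.
\end{lemma}

\begin{proof}
Choose $M$ integers $n$ in $[2n_*,4n_*]$ for which the ratios $n_*/n$ are separated by a constant depending only on $M$. At the points $1/n$, the polynomial $P_{2n_*}-P_{n_*}$ is $O(n_*^{-M/2})$. By Lagrange interpolation, its coefficient of degree $j$ is $O(n_*^{j-M/2})$. Interpolation also bounds the coefficients of the first polynomial, since $(u_n)$ is bounded.

We sum these differences over the powers of two. For $j<M/2$, the $j$-th coefficient of $P_{n_*}$ equals $c_j+O(n_*^{j-M/2})$ for some limit $c_j$. For $j>M/2$, it is $O(n_*^{j-M/2})$. Evaluating at $1/n$, with $n_*\le n\le2n_*$, gives the claim.
\end{proof}

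\begin{proposition}\label{prop:cond}
For every $s\ge r$, the sequence $u_n:=\E[G_n\mid\omega_{[s]}]$ has a complete asymptotic expansion in powers of $1/n$, in every $L^q(\Omega^s)$.
\end{proposition}

\begin{proof}
Fix $q$ and an odd integer $M$. The sequence $(u_n)$ is bounded in $L^q$ by Lemma \ref{lem:glauber} with $k=0$. We check the hypothesis of Lemma \ref{lem:interp}. By uniqueness of asymptotic expansions, the resulting coefficients do not depend on $M$ or $q$.

\emph{Step 1: sampling.} Let $n_*\le n\le4n_*$, with $n_*>s$, and put $L:=n_*^{2+2qM}$, where we may take $q$ to be an integer. Consider the population indexed by $I:=[s]\sqcup I'$, with $|I'|=L$. Let $a^0$ be the uniform law on $I'$. Let $\iota_l,\iota'_l$, for $l>s$, be independent with law $a^0$ and independent of the noises. Put $\iota_l:=l$ for $l\le s$, and
\[
a:=\frac1n\sum_{l\le n}\delta_{\iota_l},\qquad b_l:=\delta_{\iota_l}-a^0,\qquad\text{so that}\qquad a-a^0=\frac1n\sum_{l\le n}b_l .
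\]
For $B\subset[n]\setminus[s]$, let $a_B$ be obtained from $a$ by replacing $\iota_l$ with $\iota'_l$ for $l\in B$.

We use Lemma \ref{lem:good} with $k=2M$, conditionally on the indices $\iota,\iota'$. The indices $\iota_l,\iota'_l$ with $s<l\le n$ are all distinct, except on an event of probability at most $Cn_*^2/L$. When they are distinct, $a^0+a+a_B$ has mass $3$ and entries at most $3/n$. Hence, for each $B$,
\begin{equation}\label{eq:bad}
\bP\big(\text{two indices coincide, or }\cG(a^0+a+a_B)\text{ fails}\big)\le Cn_*^{-2qM}.
\end{equation}
A variable bounded in $L^{2q}$ and restricted to this event is $O(n_*^{-M})$ in $L^q$. We call such terms \emph{negligible}.

When the indices are distinct, $G(a)$ is $G_n$ evaluated at $\omega_{\iota_1},\dots,\omega_{\iota_n}$. So $u_n-\E[G(a)\mid\omega_{[s]}]$ is negligible.

\emph{Step 2: the polynomial.} Put $a^\theta:=a^0+\theta(a-a^0)$. Apply Taylor's formula on $\cG(a^0+a)$, which is contained in $\cG(a^0)$. Up to negligible terms, $G(a)$ equals
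\begin{equation}\label{eq:taylor}
\mathbf 1_{\cG(a^0)}\sum_{j<M}\frac{D^jG(a^0)[a-a^0]^{\otimes j}}{j!}
+\int_0^1\frac{(1-\theta)^{M-1}}{(M-1)!}\,\mathbf 1_{\cG(a^0+a)}\,D^MG(a^\theta)[a-a^0]^{\otimes M}\,d\theta .
\end{equation}
Averaging over $\iota$ gives
\[
\E\big[(a-a^0)^{\otimes j}\big]=n^{-j}\sum_{l_1,\dots,l_j\le n}\E\big[b_{l_1}\otimes\dots\otimes b_{l_j}\big].
\]
Each summand depends only on the pattern of $(l_1,\dots,l_j)$, that is, on its entries in $[s]$ and on the equalities among its other entries. A pattern with $v$ distinct entries outside $[s]$ occurs $(n-s)(n-s-1)\cdots(n-s-v+1)$ times, and $v\le j$. So the conditional expectation of the first term of \eqref{eq:taylor}, given $\omega_{[s]}$, is a polynomial $P_{n_*}(1/n)$ of degree less than $M$. Its coefficients lie in $L^q$ and depend on $n_*$ but not on $n$.

\emph{Step 3: the remainder.} We use a cancellation of the same kind as in the i.i.d.\ expansion of \cite{CST22}. Fix $\theta$ and $(l_1,\dots,l_M)\in[n]^M$. Let $A$ be the set of those $l>s$ that occur exactly once in this tuple. For $B\subset A$, put
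\[
\Xi_B:=\mathbf 1_{\cG(a^0+a_B)}\;D^MG\big(a^0+\theta(a_B-a^0)\big)\big[b_{l_1},\dots,b_{l_M}\big].
\]
The directions $b_l$ are still built from $\iota$. If $l\in B$, then $\Xi_B$ depends on $\iota_l$ only through the single factor $b_l$, which is centred. Therefore
\[
\E\big[\Xi_\emptyset\bigm|\omega_{[s]}\big]=\E\Big[\sum_{B\subset A}(-1)^{|B|}\,\Xi_B\Bigm|\omega_{[s]}\Big].
\]

On $\cG(a^0+a+a_A)$ all the indicators equal one. The alternating sum is then a mixed difference of order $|A|$, with increments $\frac\theta n(\delta_{\iota'_l}-\delta_{\iota_l})$. It is an integral of derivatives of $G$ of order $M+|A|\le2M$, at points dominated by $a^0+a+a_A$. By Lemma \ref{lem:good}, this part is $O(n^{-|A|})$ in $L^q$. Off $\cG(a^0+a+a_A)$ the sum is negligible, because each $\Xi_B$ is bounded in $L^{2q}$ thanks to its indicator. Thus
\[
\big\|\E[\Xi_\emptyset\mid\omega_{[s]}]\big\|_q\le Cn^{-|A|}.
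\]

A tuple with $|A|=v$ has at most $v+(M-v)/2$ distinct entries outside $[s]$, so there are at most $Cn^{(M+v)/2}$ such tuples. The conditional expectation of the second term of \eqref{eq:taylor} therefore has $L^q$ norm at most
\[
C\,n^{-M}\sum_{v=0}^Mn^{(M+v)/2}\,n^{-v}\le C\,n^{-M/2}.
\]
This is the hypothesis of Lemma \ref{lem:interp}.
\end{proof}

\subsection{Proof of the results in Section \ref{subsec:statements}}\label{subsec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $q$ is an even integer. The variable $G_n$ is symmetric in $\omega_{r+1},\dots,\omega_n$. Its Hoeffding decomposition in these variables is
\[
G_n=\sum_{A\subset[n]\setminus[r]}h_{n,|A|}\big(\omega_{[r]};\omega_A\big),\qquad
h_{n,|A|}\big(\omega_{[r]};\omega_A\big):=\E\big[\nabla_AG_n\bigm|\omega_{[r]},\omega_A\big].
\]
Each $h_{n,k}$ is a degenerate kernel of order $k$. By Lemma \ref{lem:glauber}, $\|h_{n,k}\|_q\le Cn^{-k}$.

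The kernel $h_{n,k}$ is also an alternating sum of the conditional expectations $\E[G_n\mid\omega_{[r]},\omega_B]$ over $B\subset A$. By Proposition \ref{prop:cond}, it has a complete expansion in powers of $1/n$, and by the previous bound this expansion starts at $n^{-k}$. We write it as
\[
h_{n,k}\sim\sum_{j\ge0}n^{-k-j}g_{k,j}.
\]
The $g_{k,j}$ are degenerate kernels, because such kernels form a closed subspace of $L^q$.

For any degenerate kernel $h$ of order $k$,
\begin{equation}\label{eq:ustat}
\Big\|\sum_{|A|=k}h\big(\omega_{[r]};\omega_A\big)\Big\|_q\le C\,n^{k/2}\,\|h\|_q .
\end{equation}
Indeed, in the expansion of the $q$-th moment, a term vanishes unless every index outside $[r]$ occurs at least twice. For $k\le M$, we replace $h_{n,k}$ by its expansion up to $j=\lfloor(M-k)/2\rfloor$. By \eqref{eq:ustat}, this costs $O(n^{-(M+1)/2})$ in $L^q$.

It remains to bound $T_M$, the sum of the Hoeffding components with $|A|>M$. The operator $\nabla_A$ is the orthogonal projection onto the components indexed by supersets of $A$. So, for any $M'$, Lemma \ref{lem:glauber} gives
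\[
\|T_{M'}\|_2^2\le\sum_{|A|=M'+1}\|\nabla_AG_n\|_2^2\le C\,n^{-M'-1}.
\]
By the triangle inequality,
\[
\|T_{M'}\|_{2q}\le\|G_n\|_{2q}+\sum_{k\le M'}n^k\|h_{n,k}\|_{2q}\le C .
\]
Interpolation between these bounds gives $\|T_{M'}\|_q\le Cn^{-(M'+1)/(2(q-1))}$. We choose $M'+1=(q-1)(M+1)$. The components of order $k$ with $M<k\le M'$ contribute $O(n^{-k/2})$, by \eqref{eq:ustat}. Hence $\|T_M\|_q\le Cn^{-(M+1)/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Take expectations in \eqref{eq:main} at order $2M+1$. The terms with $k\ge1$ are centred.

(2) Let $T_l$ be the set of particles at which $G^l_n$ is evaluated. The joint cumulant is a continuous multilinear form on $L^k$. Up to an arbitrarily high power of $1/n$, we may therefore replace each $G^l_n$ by a finite part of its expansion. This gives finitely many expressions of the form
\[
n^{-\sum_l(k_l+j_l)}\sum_{|A_1|=k_1,\dots,|A_k|=k_k}\operatorname{cum}\Big(g^1_{k_1,j_1}(\omega_{T_1};\omega_{A_1}),\dots,g^k_{k_k,j_k}(\omega_{T_k};\omega_{A_k})\Big).
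\]
A cumulant vanishes if its arguments split into two independent groups. So only those terms contribute in which the sets $T_l\cup A_l$ form a connected family, and then
\[
\Big|\bigcup_l(T_l\cup A_l)\Big|\le\sum_l\big(|T_l|+k_l\big)-(k-1).
\]
The $T_l$ are disjoint, so the number $v$ of distinct indices outside $\bigcup_lT_l$ is at most $\sum_lk_l-(k-1)$. Each summand depends only on the pattern of intersections of the sets. The number of occurrences of a pattern is a polynomial in $n$ of degree $v$. Each expression is therefore a polynomial in $1/n$ with no term of degree less than $k-1$.

(3) We use van Zwet's theorem \cite{vZ84}. Let $T$ be a symmetric function of $n$ i.i.d.\ variables with mean $0$ and variance $1$. Suppose that $\E|\E[T\mid\omega_1]|^3\le An^{-3/2}$ and $\E[(\nabla_{\{1,2\}}T)^2]\le Bn^{-3}$. Then the Kolmogorov distance from $T$ to $\mathcal N$ is at most $C(A+B)n^{-1/2}$.

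By Theorem \ref{thm:main} and orthogonality, $\E G_n=g_{0,0}+O(1/n)$ and $n\operatorname{Var}G_n=v^2+O(1/n)$. For large $n$, Lemma \ref{lem:glauber} with $k=1,2$ shows that the standardised $G_n$ satisfies van Zwet's conditions with bounded $A$ and $B$. Changing the centring to $g_{0,0}$ and the scale to $v/\sqrt n$ costs $O(n^{-1/2})$.
\end{proof}

\section{The leading term and examples}\label{sec:leading}

\subsection{Stability of the leading term}

\begin{theorem}\label{thm:limit}
Let Assumptions \ref{ass:f} and \ref{ass:noise} hold. There is a measurable map $\bar X:\Omega\to\cC$ such that $X^{1,n}\to\bar X(\omega_1)$ in every $L^q(\cC)$, at a rate that depends on the noise only through the bounds in \eqref{eq:ass}. For every observable,
\[
g_{0,0}=G\big(\bar X(\omega_1),\dots,\bar X(\omega_r),\mathcal L(\bar X)\big),
\]
where $G$ is extended by continuity. Moreover:
\begin{enumerate}
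\item If the signals are Lipschitz paths with their canonical joint lifts, then $\bar X$ solves \eqref{eq:MV} in the classical sense.
\item Consider a sequence of rough noises that satisfy \eqref{eq:ass} with common bounds. Suppose that, for every $n$, $(\xi_1,\dots,\xi_n,\W^{[n]})$ converges in law to the same object for the given noise. Then the corresponding $\bar X$ converge in law. On a common probability space, the same holds with convergence in probability.
\item Let $\Omega$ be the index set of a population, with the uniform law $a^0$. Let $\W^{[n]}(\omega_1,\dots,\omega_n)$ be the rough path $(w^{\omega_1},\dots,w^{\omega_n})$. Then $\bar X(i)=X^i(a^0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $M=0$ to the coordinates of $x^1_t$. Uniformly in $t$, the variable $X^{1,n}_t$ is within $Cn^{-1/2}$ in $L^q$ of a function of $\omega_1$. By Theorem \ref{thm:derivatives}(1), the H\"older norm of $X^{1,n}$ is bounded in $L^q$. Evaluating on a grid of mesh $1/L$, we find that for $n'\ge n$
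\[
\big\|\,\|X^{1,n}-X^{1,n'}\|_\infty\big\|_q\le C\big(Ln^{-1/2}+L^{-\alpha}\big).
\]
This proves the convergence, with a uniform rate. By exchangeability and the law of large numbers, $\int\psi\,d\mu^n\to\E[\psi(\bar X)]$ in probability. This identifies $g_{0,0}$.

For (1), note that $\mu^n$ converges in probability to $\mathcal L(\bar X)$ in the $1$-Wasserstein distance on $\cC$. Since $f$ is Lipschitz, we may pass to the limit in the integral form of \eqref{eq:particles}.

For (2), the variable $X^{1,n}$ is a continuous function of $(\xi_1,\dots,\xi_n,\W^{[n]})$ for each fixed $n$. It approximates $\bar X$ uniformly along the sequence of noises, and the claim follows.

For (3), uniqueness gives $X^{1,n}=X^{\omega_1}(a)$, where $a$ is the vector of frequencies of $\omega_1,\dots,\omega_n$. As $n\to\infty$, $a$ tends to $a^0$.
\end{proof}

\begin{remark}
Together, (2) and (3) give a mean-field limit without independence. Take a sequence of populations, with signals produced in any way, that satisfy \eqref{eq:ass} uniformly under uniform sampling. Their empirical measures converge as soon as randomly sampled finite subfamilies converge in law to those of a noise satisfying Assumption \ref{ass:noise}.

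When the hypotheses of \cite{BCD21} also hold, $\bar X$ has the law of the solution constructed in \cite{BCD20}, since both are limits of \eqref{eq:particles}.
\end{remark}

\subsection{Gaussian signals}

Let $W$ be a continuous centred Gaussian process with independent components and Cameron--Martin space $\mathcal H$. We assume the following, for some $\varrho\in[1,2)$ and some $\vartheta\ge1$ with $1/\vartheta+1/(2\varrho)>1$.
\begin{itemize}
\item The covariance has two-dimensional $\varrho$-variation at most $C(t-s)^{1/\varrho}$ on $[s,t]^2$.
\item The space $\mathcal H$ embeds continuously in the paths of finite $\vartheta$-variation.
\end{itemize}
Note that $\vartheta<2$. These conditions hold for fractional Brownian motion with any $H>1/4$ \cite[Chapter 15]{FV10}. Choose $\alpha\in(1/4,1/(2\varrho))$ with $\alpha+1/\vartheta>1$. Let $\xi$ be independent of $W$ and have all moments.

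\begin{proposition}\label{prop:gauss}
The canonical lifts of independent copies of $W$ satisfy Assumption \ref{ass:noise}. So do their dyadic piecewise linear interpolations, with bounds independent of the mesh. Consequently, Theorem \ref{thm:main} applies, and $\bar X$ is the limit in probability of classical solutions of \eqref{eq:MV} driven by these interpolations.
\end{proposition}

\begin{proof}
We adapt the argument of Cass, Litterer and Lyons \cite{CLL13}. We use three facts from \cite[Chapters 9 and 15]{FV10}.

First, the lifts of the interpolations of $n$ independent copies converge to a geometric rough path $\W^{[n]}$, in every $L^q$ for the $\alpha$-H\"older metric. These limits are consistent, so they define a rough noise for which $K:=K([\ell+1])$ has all moments. Second, on a set $\Omega_0$ of full measure, $\W^{[\ell+1]}(x+h)=T_h\W^{[\ell+1]}(x)$ for all $h\in\mathcal H^{\ell+1}$, where $T_h$ is the translation operator. Third,
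\[
\|T_h\mathbf x\|_{s,t}\le C\big(\|\mathbf x\|_{\alpha}\,(t-s)^\alpha+\|h\|_{\vartheta\text{-var};[s,t]}\big),
\]
where $\|\mathbf x\|_\alpha$ is the homogeneous H\"older norm.

Let $\mathcal A$ be the set of paths $x$ such that $(x,\omega_2,\dots,\omega_{\ell+1})\in\Omega_0$ almost surely and
\[
\E\big[K(x,\omega_2,\dots,\omega_{\ell+1})^q\big]\le2^{q+2}\,\E[K^q]\qquad\text{for every integer }q\ge1 .
\]
By Markov's inequality, $\bP(\mathcal A)\ge3/4$. Borell's inequality shows that $\omega$ lies outside $\mathcal A+\{|h|_{\mathcal H}\le t\}$ with probability at most $e^{-t^2/2}$. By measurable selection, almost every $\omega$ can be written as $x(\omega)+h(\omega)$, where $x(\omega)\in\mathcal A$ and $|h(\omega)|_{\mathcal H}$ has Gaussian tails. Put
\[
\varpi_\omega(s,t):=(t-s)+\|h(\omega)\|^p_{\vartheta\text{-var};[s,t]} .
\]
This is a control because $p\ge\vartheta$.

The second and third facts give $K_{\sigma_1}([\ell+1])\le CK(x(\omega_1),\omega_2,\dots,\omega_{\ell+1})$. The conditional moments of the right-hand side are bounded, by the definition of $\mathcal A$. Moreover, $N_1\le C(1+\|h(\omega_1)\|^\vartheta_{\vartheta\text{-var}})$, which has all exponential moments because $\vartheta<2$. This proves \eqref{eq:ass}.

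Interpolation is linear, and it multiplies the $\vartheta$-variation on $[0,1]$ by at most $3$. By the first fact, the moments of $K$ for the interpolations are uniformly bounded. So the same proof applies to them, with $h(\omega)$ replaced by its interpolation in the definition of $\varpi_\omega$. The last claim follows from Theorem \ref{thm:limit}(1) and (2).
\end{proof}

A drift can be included by taking time as a further component of $W$, which is one more translation by a Lipschitz path.

\subsection{Necessity of exponential integrability}

The exponential moments in \eqref{eq:ass} are needed even for smooth signals, and even for the first correction.

\begin{proposition}
Let $d=2$, $m=1$ and $W_t=\zeta t$, where $\zeta\ge0$ is random. Let $\xi=(\epsilon,0)$, where $\epsilon$ is a symmetric sign independent of $\zeta$. The following are equivalent.
\begin{enumerate}
\item We have $\E[e^{q\zeta}]<\infty$ for every $q$.
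\item Assumption \ref{ass:noise} holds.
\item For every $f$ satisfying Assumption \ref{ass:f} and every bounded observable, $\E[G_n]$ converges at the rate $O(1/n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1), and take $\varpi(s,t):=(t-s)+(\zeta(t-s))^p$. Then $N_1\le C(1+\zeta_1)$ and $K_{\sigma_1}([\ell+1])\le C(1+\max_{i\ge2}\zeta_i)$. This gives (2), and (2) implies (3) by Corollary \ref{cor:main}.

Assume (3). Let $\chi\in C_b^\infty(\R)$ be odd and non-decreasing, with $\chi(x)=x$ on $[-2,2]$. For $c>0$, put
\[
f(x,\mu):=\Big(0,\ c\,\chi(x_2)+c\int\chi(y_1)\,\mu(dy)\Big).
\]
Let $\bar\epsilon_n$ be the mean of the $n$ signs. The second coordinate $x$ of $X^{1,n}$ solves $\dot x=c\,\zeta_1(\chi(x)+\bar\epsilon_n)$ with $x_0=0$. It is monotone, and it equals $\bar\epsilon_n(e^{c\zeta_1t}-1)$ until it leaves $[-2,2]$.

Take $G_n:=g(x_1)$, where $x_1$ is the value of $x$ at time $1$ and $g$ is smooth, with $0\le g\le1$, $g(0)=0$ and $g=1$ outside $(-1,1)$. Then $\E[G_n]\to0$ by dominated convergence. On the other hand, $\bP(|\bar\epsilon_n|\ge\frac1{2\sqrt n})$ is bounded below by some $c_0>0$, so
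\[
\E[G_n]\ge c_0\,\bP\big(e^{c\zeta}\ge3\sqrt n\big).
\]
By (3), the right-hand side is $O(1/n)$. Hence $\bP(\zeta\ge z)\le C_c\,e^{-2cz}$ for all $z\ge0$. Since $c$ is arbitrary, (1) follows.
\end{proof}

\begin{thebibliography}{CDFM20}

\bibitem[BC26]{BC26} A. Ba\"eza and R. Catellier, \emph{Gaussian-driven McKean--Vlasov rough differential equations: short-time well-posedness via Gaussian integration by parts}, arXiv:2612.26664.

\bibitem[BCD20]{BCD20} I. Bailleul, R. Catellier and F. Delarue, \emph{Solving mean field rough differential equations}, Electron. J. Probab. 25 (2020).

\bibitem[BCD21]{BCD21} I. Bailleul, R. Catellier and F. Delarue, \emph{Propagation of chaos for mean field rough differential equations}, Ann. Probab. 49 (2021).

\bibitem[BD24]{BD24} A. Bernou and M. Duerinckx, \emph{Uniform-in-time estimates on corrections to mean field for interacting Brownian particles}, arXiv:2405.19306.

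\bibitem[CD18]{CD18} R. Carmona and F. Delarue, \emph{Probabilistic theory of mean field games with applications I}, Springer, 2018.

\bibitem[CDFM20]{CDFM20} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli, \emph{Pathwise McKean--Vlasov theory with additive noise}, Ann. Appl. Probab. 30 (2020).

\bibitem[CL15]{CL15} T. Cass and T. Lyons, \emph{Evolving communities with individual preferences}, Proc. Lond. Math. Soc. 110 (2015).

\bibitem[CLL13]{CLL13} T. Cass, C. Litterer and T. Lyons, \emph{Integrability and tail estimates for Gaussian rough differential equations}, Ann. Probab. 41 (2013).

\bibitem[CST22]{CST22} J.-F. Chassagneux, L. Szpruch and A. Tse, \emph{Weak quantitative propagation of chaos via differential calculus on the space of measures}, Ann. Appl. Probab. 32 (2022).

\bibitem[Dav08]{Dav08} A. M. Davie, \emph{Differential equations driven by rough paths: an approach via discrete approximation}, Appl. Math. Res. Express (2008).

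\bibitem[DPR09]{DPR09} P. Del Moral, F. Patras and S. Rubenthaler, \emph{Tree based functional expansions for Feynman--Kac particle models}, Ann. Appl. Probab. 19 (2009).

\bibitem[DS21]{DS21} F. Delarue and W. Salkeld, \emph{Probabilistic rough paths I: Lions trees and coupled Hopf algebras}, arXiv:2106.09801v2.

\bibitem[DS22]{DS22} F. Delarue and W. Salkeld, \emph{Probabilistic rough paths II: Lions--Taylor expansions and random controlled rough paths}, arXiv:2203.01185.

\bibitem[DT21]{DT21} F. Delarue and A. Tse, \emph{Uniform in time weak propagation of chaos on the torus}, arXiv:2104.14973.

\bibitem[Due21]{Due21} M. Duerinckx, \emph{On the size of chaos via Glauber calculus in the classical mean-field dynamics}, Comm. Math. Phys. 382 (2021).

\bibitem[FV10]{FV10} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

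\bibitem[GNU17]{GNU17} F. G\"otze, A. Naumov and V. Ulyanov, \emph{Asymptotic analysis of symmetric functions}, J. Theoret. Probab. 30 (2017).

\bibitem[G\"ot85]{Got85} F. G\"otze, \emph{Asymptotic expansions in functional limit theorems}, J. Multivariate Anal. 16 (1985).

\bibitem[HR23]{HR23} E. Hess-Childs and K. Rowan, \emph{Higher-order propagation of chaos in $L^2$ for interacting diffusions}, arXiv:2310.09654.

\bibitem[LCL07]{LCL07} T. Lyons, M. Caruana and T. L\'evy, \emph{Differential equations driven by rough paths}, Lecture Notes in Math. 1908, Springer, 2007.

\bibitem[LY15]{LY15} T. Lyons and D. Yang, \emph{The theory of rough paths via one-forms and the extension of an argument of Schwartz to rough differential equations}, J. Math. Soc. Japan 67 (2015).

\bibitem[PP19]{PP19} T. Paul and M. Pulvirenti, \emph{Asymptotic expansion of the mean-field approximation}, Discrete Contin. Dyn. Syst. 39 (2019).

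\bibitem[Sal23]{Sal23} W. Salkeld, \emph{Higher order Lions--Taylor expansions}, arXiv:2303.17571, and \emph{Coupled bialgebras and Lions trees}, arXiv:2303.17576.

\bibitem[Szn91]{Szn91} A.-S. Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem[Tan84]{Tan84} H. Tanaka, \emph{Limit theorems for certain diffusion processes with interaction}, in Stochastic analysis (Katata/Kyoto, 1982), North-Holland, 1984.

\bibitem[vZ84]{vZ84} W. R. van Zwet, \emph{A Berry--Esseen bound for symmetric statistics}, Z. Wahrsch. Verw. Gebiete 66 (1984).

\end{thebibliography}

\end{document}
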